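\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Heis}{Heis}
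\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}

\title{The Fundamental Groups of Fano Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fundamental group of the surface of conics on a general anticanonically embedded Fano threefold of Picard rank one, and that of the surface of planes on a general cubic fivefold. Except in genus nine, it is a central extension of the middle homology lattice by a cyclic group of order at most four. This extends Collino's theorem on the cubic threefold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let \(X\) be a smooth complex Fano threefold of index one or two, with \(\Pic(X)=\ZZ H\) and with \(-K_X\) very ample. Such threefolds fall into thirteen deformation families, which we label by the degree \(d=H^3\):
\begin{align*}
&X_d,\quad d=4,6,8,10,12,14,16,18,22 &&(-K_X=H),\\
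&Y_d,\quad d=2,3,4,5 &&(-K_X=2H).
\end{align*}
Thus \(Y_2\) is the quartic double solid and \(Y_3\) is the cubic threefold. The general \(X_4\), \(X_6\), \(X_8\) are complete intersections of types \((4)\), \((2,3)\), \((2,2,2)\), and \(X_{10}\) is the Gushel--Mukai threefold. The \emph{Fano surface} \(F=F(X)\) parametrises the conics of the anticanonical embedding, that is, the conics on \(X_d\) or the lines on \(Y_d\). For general \(X\) it is smooth and irreducible. We also consider the cubic fivefold \(Z_3\subset\PP^6\), whose Fano surface parametrises planes.

In large degree \(F\) is known explicitly \cite[Theorem~1.1.1 and Appendix~B]{KPS}. It is a plane for \(Y_5\) and \(X_{22}\), an abelian surface for \(Y_4\) and \(X_{18}\), a ruled surface over a curve of genus three for \(X_{16}\), the symmetric square of a curve of genus seven for \(X_{12}\), and the Fano surface of a cubic threefold for \(X_{14}\).

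In the other cases, the Albanese variety of \(F\) has been compared with the intermediate Jacobian of \(X\). This was done by Clemens--Griffiths \cite{CG} for \(Y_3\), by Welters \cite{Welters} for \(Y_2\) and \(X_8\), by Letizia \cite{Letizia} for \(X_4\), by Iliev--Manivel \cite{IM08} for \(X_6\), by Logachev \cite{Logachev} and Debarre--Kuznetsov \cite{DK} for \(X_{10}\), and by Collino \cite{Collino86} for \(Z_3\). For the cubic threefold, Collino \cite{Collino82} proved in 1982 that \(\pi_1(F)\) is a non-abelian central extension of \(\ZZ^{10}\) by \(\ZZ/2\) (see also \cite{Collino12,Beauville}). To our knowledge, the fundamental group has not been determined for any of the six remaining families.

We determine it for all six. For \(q,m\ge1\), let \(\Heis(q,m)\) be the group with generators \(\alpha_1,\beta_1,\dots,\alpha_q,\beta_q,z\) and relations
\[
[\alpha_i,\beta_i]=z\quad(1\le i\le q),\qquad z^m=1,
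\]
all other pairs of generators commuting. It is a central extension of \(\ZZ^{2q}\) by \(\ZZ/m\), and \(\Heis(q,1)=\ZZ^{2q}\).

\begin{thmAlph}\label{thm:main}
Let \(X\) be a general member of one of the families below. Then
\[
\pi_1\bigl(F(X)\bigr)\simeq\Heis(q,m),
\]
where \(2q\) is the middle Betti number of \(X\) and \(m\) is as follows.
\[
\begin{array}{c|ccccccc}
X & Y_2 & Y_3 & X_4 & X_6 & X_8 & X_{10} & Z_3\\ \hline
q & 10 & 5 & 30 & 20 & 14 & 10 & 21\\
m & 3 & 2 & 3 & 1 & 1 & 3 & 4
\end{array}
\]
\end{thmAlph}

The column \(Y_3\) is Collino's theorem, which the argument recovers. With the explicit descriptions above, Theorem~\ref{thm:main} settles all thirteen families of threefolds. It also applies to the surface of bitangents to a quartic surface, to the singular surface of an EPW sextic, and to the surface of osculating planes of a cubic fourfold (Corollary~\ref{cor:quotients}).

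The surface \(F\) is the zero locus of a section of a vector bundle \(E\) that is not ample. In Section~\ref{sec:cylinder} we pass to the total space of \(E^\vee\), where the section becomes a single linear form. The affine Lefschetz theorem then applies away from one locus, which parametrises curves or planes with a marked point, and this locus contributes exactly the middle homology of \(X\). We obtain \(H_1(F,\ZZ)\) and the divisibility \(m\) of the theta class on \(F\). The passage to \(E^\vee\) is a form of Sommese's method \cite{Sommese}, and the estimates resemble those of \cite{DM} and \cite{BS}.

The non-abelian step is in Section~\ref{sec:commutators}. As in the Clemens--Letizia method \cite{Letizia}, we let \(X\) acquire a node, so that \(F\) acquires a double curve. A theorem of Napier--Ramachandran on K\"ahler groups forces every commutator in \(\pi_1(F)\) to be carried by a circle bundle over this curve. The monodromy therefore fixes all commutators. Since the universal Fano surface is simply connected, it follows that commutators are central.

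\subsection*{Notation}
All varieties are complex, and homology and cohomology have integral coefficients unless stated otherwise. Projective bundles parametrise lines in the fibres. On a Grassmannian of subspaces of \(V\) we write \(\cU\) and \(\cQ\) for the tautological subbundle and quotient bundle, and \(h=c_1(\cU^\vee)\). We often omit pullbacks from the notation.

\section{The Fano surface as a zero locus}\label{sec:zero}

The case \(X_{10}\) will be deduced from \(Y_2\) at the end. Until then, \(X\) belongs to one of the six families of Table~\ref{tab:families}. It has dimension \(2k+1\) and degree \(d\), and it is a complete intersection of type \((d_1,\dots,d_c)\) in a smooth variety \(P\). The surface \(F\) parametrises \(k\)-dimensional subschemes \(C\subset X\), which are complete intersections of type \((a_1,\dots,a_{k+c+1})\) in \(P\).

\begin{table}[ht]
\begin{tabular}{cccccc}
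\toprule
\(X\) & \(P\) & \((d_i)\) & \(C\) & \((a_j)\) & \(n\)\\
\midrule
\(Y_2\) & \(\PP(1,1,1,1,2)\setminus\{\text{vertex}\}\) & \((4)\) & line & \((1,1,2)\) & 7\\
\(Y_3\) & \(\PP^4\) & \((3)\) & line & \((1,1,1)\) & 6\\
\(X_4\) & \(\PP^4\) & \((4)\) & conic & \((1,1,2)\) & 11\\
\(X_6\) & \(\PP^5\) & \((2,3)\) & conic & \((1,1,1,2)\) & 14\\
\(X_8\) & \(\PP^6\) & \((2,2,2)\) & conic & \((1,1,1,1,2)\) & 17\\
\(Z_3\) & \(\PP^6\) & \((3)\) & plane & \((1,1,1,1)\) & 12\\
\bottomrule
\end{tabular}
\medskip
\caption{The six families.}\label{tab:families}
\end{table}

We write \(P=\PP(V)\), except for \(Y_2\). In that case \(P\) is the total space of \(\OO(2)\) over \(\PP(V)=\PP^3\), with fibre coordinate \(w\), and a line in \(P\) is a section over a line in \(\PP(V)\).

Let \(G\) be the variety of all such \(C\subset P\), singular conics included, and put \(n=\dim G\). It is a Grassmannian for \(Y_3\) and \(Z_3\), the vector bundle \(\Sym^2\cU^\vee\) over \(\Gr(2,V)\) for \(Y_2\), and the bundle \(\PP(\Sym^2\cU^\vee)\) over \(\Gr(3,V)\) for conics. In each case \(G\) is smooth and simply connected. The universal family \(p\colon\cC\to G\) has smooth total space. The evaluation map \(\ev\colon\cC\to P\) has connected fibres, and it is a fibre bundle by homogeneity. Set
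\[
\cL=\bigoplus_i\OO_P(d_i),\qquad W=H^0(P,\cL),\qquad E=p_*\ev^*\cL .
\]
The bundle \(E\) has rank \(e=n-2\) and is generated by \(W\). An element \(s\in W\) defines \(X_s\subset P\) and a section of \(E\), whose zero scheme is \(F_s=F(X_s)\).

Put \(B=W\), except for \(Y_2\), where \(B\subset W\) is the affine space of equations that are monic in \(w\). The variety
\[
\cF=\{(s,C)\in B\times G\mid C\subset X_s\}
\]
is an affine bundle over \(G\). It is therefore smooth and simply connected, of dimension \(\dim B+2\). The projection \(f\colon\cF\to B\) is projective; for \(Y_2\) this holds because \(\cF\) is finite over \(B\times\Gr(2,V)\).

We will use the following standard facts about \(X\).

\begin{lem}\label{lem:PL}
The singular \(X_s\) form an irreducible divisor \(\Delta\subset B\), whose general member has a single node. If \(X=X_s\) is smooth, then:
\begin{enumerate}
\item \(H_*(X)\) is torsion-free, \(H_i(X)\simeq H_i(P)\) for \(i\le2k\), and the image of \(H_{2k+2}(X)\) in \(H_{2k+2}(P)=\ZZ\) is \(d\ZZ\);
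\item the vanishing cycles generate \(H_{2k+1}(X)\) and form one monodromy orbit up to sign, and the associated transvections generate the monodromy group.
\end{enumerate}
In particular, vanishing cycles are primitive and the rational monodromy representation is irreducible.
\end{lem}
\begin{proof}
This is classical Lefschetz theory; see \cite[Chapters~1--3]{Voisin}, and \cite{Clemens} for the double solid. To see that vanishing cycles generate for \(Y_2\), take \(w^2=x_1^4+x_2^4+x_3^4-x_0^4\). The complement of the simply connected surface \(\{x_0=0\}\) is a Milnor fibre. Its third homology is generated by vanishing cycles, and it surjects onto \(H_3(X)\).
\end{proof}

Let \(U\subset V\) be the linear span of (the image of) \(C\). Then \(E_C^\vee\subset\bigoplus_i\Sym^{d_i}U\). Equality holds for lines and planes, while for a conic \(E_C^\vee\) consists of the tuples annihilated, under contraction, by the equation of \(C\) in \(\PP(U)\). For \(\xi=(\xi_i)\in\bigoplus_i\Sym^{d_i}U\) and \(a=1,2\), let \(\rho_a(\xi)\) be the codimension in \(\Sym^aU^\vee\) of the space of forms annihilating every \(\xi_i\). Put
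\[
r(\xi)=\sum_j\rho_{a_j}(\xi).
\]
A \emph{stratum} of \(E^\vee\) is a nonempty level set of \((\rho_1,\rho_2)\).

The zero section is given by \(\rho_1=0\). The stratum \(\Sigma_1=\{\rho_1=1\}\) consists of the functionals \(s\mapsto\lambda(s(o))\), with \(o\in C\) and \(0\ne\lambda\in\cL_o^\vee\). Thus the natural proper map
\begin{equation}\label{eq:marked}
\ev^*\cL^\vee\longrightarrow E^\vee
\end{equation}
sends the complement of the zero section homeomorphically onto \(\Sigma_1\). On this stratum, \(\dim\Sigma_1=n+k+c=e+r+1\).

For \(X_6\) and \(X_8\), let \(\Omega\subset E^\vee\) be the open set where contraction with \(\xi\) gives an injection \(\bigoplus_i\Sym^{d_i-2}U^\vee\to\Sym^2U\). Equivalently, \(\rho_2\) takes its largest value, which is \(4\) for \(X_6\) and \(3\) for \(X_8\). In the other cases put \(\Omega=\varnothing\).

\begin{lem}\label{lem:strata}
Every stratum \(\Sigma\subset E^\vee\setminus\Omega\) with \(\rho_1\ge2\) satisfies \(\dim\Sigma\le e+r\).
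\end{lem}
\begin{proof}
Fix \(U\), and let \(y\) be the dimension of the set of \(\xi\in\bigoplus_i\Sym^{d_i}U\) with the given invariants. For lines and planes \(\dim\Sigma=n+y\), so we need \(y+2\le r\). The pairs \((y,r)\) that occur are \((4,6)\) and \((5,7)\) for \(Y_2\), \((4,6)\) for \(Y_3\), and \((6,8)\) and \((10,12)\) for \(Z_3\).

For conics we have \(\sum d_i=c+3\) and \(r=(c+1)\rho_1+\rho_2\). The conics annihilating \(\xi\) form a \(\PP^{5-\rho_2}\), so \(\dim\Sigma=n+y-\rho_2\). We must show that
\begin{equation}\label{eq:conics}
y\le(c+1)\rho_1+2\rho_2-2.
\end{equation}

Suppose that \(\rho_1=2\). Then \(\xi\in\bigoplus_i\Sym^{d_i}U'\) for a unique two-dimensional \(U'\subset U\). Such tuples form an irreducible variety of dimension \(2+\sum(d_i+1)=2c+5\), whose general point has \(\rho_2=3\). This gives \eqref{eq:conics} for \(\rho_2=3\) and \(\rho_2=2\). If \(\rho_2=1\), then \(\xi\) is annihilated by a pencil of quadratic forms on \(U'\). The pencil has no base point because \(\rho_1=2\), so it generates all forms of degree at least three. Hence \(\xi_i=0\) whenever \(d_i\ge3\), and the other \(\xi_i\) are proportional. Thus \(c\ge2\) and \(y\le c+4\le2c+2\), as required.

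Suppose that \(\rho_1=3\). If \(c=3\), then \(\xi\) is a \(3\times6\) matrix of rank \(\rho_2\le2\), so \(y\le\rho_2(9-\rho_2)\le10+2\rho_2\). If \(\rho_2=5\), then \(c=1\) and \(y\le5+e=14\).

There remains the case \(\rho_1=3\), \(c\le2\), \(\rho_2\le4\). Consider triples \((C,C',\xi)\), where \(C,C'\subset\PP(U)\) are distinct conics annihilating \(\xi\). Those with the given invariants form a set of dimension \(y+2(5-\rho_2)\), and \eqref{eq:conics} says that this is at most \(3c+11\). The triples in which \(C\) and \(C'\) share a line have dimension at most \(6+\sum(d_i+2)=3c+9\). The others form an irreducible variety of dimension \(10+4c\), which settles \(c=1\). For \(c=2\) this dimension is \(18\). Taking for each \(\xi_i\) a general combination of evaluations at four distinct points \(C\cap C'\) shows that the general triple has \(\rho_2=4\). The triples outside \(\Omega\) therefore have dimension at most \(17\).
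\end{proof}

Let \(\phi\colon E^\vee\to W^\vee\) be the map dual to evaluation of sections.

\begin{lem}\label{lem:critical}
The differential of \(\phi\) has rank \(e+r(\xi)\) at \((C,\xi)\). The critical locus of \(f\) is a union \(S\cup S'\), where \(\dim S'\le\dim B-1\) and \(S\) is closed and irreducible with \(\dim S\le\dim B\). Moreover \(f(S)\subset\Delta\), and up to a subset of dimension at most \(\dim B-2\), the set \(S\) consists of the pairs \((s,C)\) such that \(X_s\) is singular at a smooth point of \(C\).
\end{lem}
\begin{proof}
Let \(g_j\) be equations of degrees \(a_j\) for \(C\). If \(C\subset X_s\), write \(s_i=\sum_ju_{ij}g_j\). Up to sign, the derivative at \(C\) of the section of \(E\) defined by \(s\) is
\[
u=(u_{ij}|_C)\colon\ T_CG=\bigoplus_jH^0(\OO_C(a_j))\longrightarrow\bigoplus_iH^0(\OO_C(d_i))=E_C .
\]
The entries \(u_{ij}|_C\) can be prescribed arbitrarily, even with \(s\in B\). The equation \(\xi\circ u=0\) imposes \(\rho_{a_j}(\xi)\) conditions on the \(j\)th column. Hence
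\begin{equation}\label{eq:conditions}
C\subset X_s,\qquad \xi\circ u=0
\end{equation}
define a subspace of codimension \(e+r(\xi)\), both in \(W\) and in \(B\). In \(W\) it is the annihilator of the image of \(d\phi\), which proves the first claim.

A pair \((s,C)\) is critical for \(f\) exactly when \eqref{eq:conditions} holds for some \(\xi\ne0\). Over a stratum \(\Sigma\), the solutions \((s,C,[\xi])\) form an affine bundle over \(\Sigma/\CC^*\), of total dimension
\[
\dim\Sigma-1+\dim B-e-r .
\]
For the strata of Lemma~\ref{lem:strata} this is at most \(\dim B-1\). If \(\xi\in\Omega\), then the column of \(u\) with \(a_j=2\) must vanish, which is a condition of codimension at least three in \(\cF\). Let \(S'\) be the union of these contributions.

Let \(S\) be the contribution of \(\Sigma_1\). It is the image of an irreducible variety of dimension \(\dim B\) under a proper map. If \(\xi\) is given by \((o,\lambda)\), then \(\xi\circ u=0\) reads \(\sum_i\lambda_iu_{ij}(o)=0\) for all \(j\). This implies \(\lambda\circ d_os=0\), and is equivalent to it when \(C\) is smooth at \(o\). Finally, the pairs \((C,o)\) with \(C\) singular at \(o\) have codimension at least two in \(\cC\).
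\end{proof}

We can now describe the fibres of \(f\) in codimension one.

\begin{lem}\label{lem:degenerations}
Let \(s\) be a general point of a prime divisor in \(B\), and let \(T\) be a small transverse disc centred at \(s\), with coordinate \(t\).
\begin{enumerate}
\item If the divisor is not \(\Delta\), then \(f\) has finitely many critical points on \(F_s\).
\item If it is \(\Delta\), then the critical points on \(F_s\) form the disjoint union of a finite set and a smooth projective curve \(\Gamma=S\cap F_s\), possibly empty or disconnected. Near each point of \(\Gamma\), the threefold \(\cF_T=f^{-1}(T)\) is smooth and \(t\) is the product of two local coordinates.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:critical}, the set \(S'\cap F_s\) is finite, and (1) follows. In case (2), let \(o\) be the node of \(X_s\). By the same lemma, \(\Gamma\) is the set of \(C\subset X_s\) that pass through \(o\) and are smooth there.

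Consider the quadruples \((s,C,o,[\lambda])\) satisfying \eqref{eq:conditions}, with \(C\) smooth at \(o\). They form a smooth variety of dimension \(\dim B\). Forgetting \(C\) maps it to the variety of triples \((s,o,[\lambda])\) with \(s(o)=0\) and \(\lambda\circ d_os=0\), which is birational to \(\Delta\). The general fibre is \(\Gamma\), with the scheme structure defined by \(o\in C\subset X_s\). By generic smoothness, this scheme is empty or smooth of pure dimension one.

Fix \(C\in\Gamma\). The total space of the family \((X_t)_{t\in T}\) is smooth at \(o\), where \(t\) is a Morse function and \(T_oC\) is isotropic for its Hessian. We can therefore choose coordinates in which
\[
t=xy+\sum_{i=1}^k\tau_iv_i
\]
and \(\tau_1,\dots,\tau_k\) restrict to coordinates on \(C\). On the universal family over a neighbourhood of \(C\) in \(\cF_T\), the functions \(x,y,v_i\) become power series in \(\tau\) with coefficients in \(\OO_{\cF_T}\). Denote their constant terms by \(\bar x,\bar y,\bar v_i\). Then \(t=\bar x\bar y\), and comparing coefficients of \(\tau_i\) gives \(\bar v_i\in(\bar x,\bar y)\). Hence \(\bar x=\bar y=0\) defines the smooth curve \(\Gamma\) scheme-theoretically. Since \(\cF_T\) has dimension at least three at each point, it is smooth at \(C\), and \(\bar x,\bar y\) are part of a coordinate system.
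\end{proof}

\section{The cylinder map and the theta class}\label{sec:cylinder}

In this section \(s\in B\) is general, \(X=X_s\) and \(F=F_s\). By generic smoothness, \(F\) is empty or a smooth surface. For conics, let \(\zeta\) be the class of \(\OO(1)\) on \(G=\PP(\Sym^2\cU^\vee)\), so that \(\cC\subset\PP(\cU)\) is a divisor of class \(2H+\zeta\). Then
\begin{equation}\label{eq:eta}
\eta:=p_*H^{k+1}=
\begin{cases}
h&\text{for lines and planes,}\\
2h+\zeta&\text{for conics.}
\end{cases}
\end{equation}
A basis of \(H^2(G)\) is given by \(\eta\) in the first case and by \(h,\eta\) in the second.

\begin{prop}\label{prop:cylinder}
The surface \(F\) is nonempty and connected, and the cylinder map
\[
\ev_*p^*\colon H_1(F)\longrightarrow H_{2k+1}(X)
\]
is an isomorphism. The image of \(H_2(F)\to H_2(G)\) consists of the classes on which \(\eta\) takes a value divisible by \(d\).
\end{prop}
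\begin{proof}
For a variety \(\Sigma\) with a \(\CC^*\)-action and an equivariant map \(\phi\colon\Sigma\to W^\vee\), put
\[
\Psi^j(\Sigma)=H^j_c\bigl(\{\xi\in\Sigma\mid\re\langle\phi(\xi),s\rangle\le0\}\bigr).
\]
These groups are contravariant for proper maps. A closed invariant subvariety and its complement give the usual long exact sequence. We need two further properties.

\smallskip
(a) \emph{If the fibres of \(\phi\) have dimension at most \(b\), then \(\Psi^j(\Sigma)=0\) for \(j>\dim\Sigma+b\).}

Indeed, \(\Psi^*(\Sigma)\) is the stalk at \(s\) of the Fourier--Sato transform of \(R\phi_!\ZZ\). After a shift by \(\dim W\), this transform preserves the perverse support condition \cite[Proposition~10.3.18]{KS}. Explicitly, if \(\mathscr K\) is a conic constructible sheaf on \(W^\vee\) and \(s\) is general, then \(H^j_c(\{\re s\le0\},\mathscr K)=0\) for \(j>\dim\operatorname{supp}\mathscr K\). This is a form of the affine Lefschetz theorem. Now \(R^i\phi_!\ZZ\) vanishes for \(i>2b\), and its support has dimension at most \(\dim\Sigma-i/2\). The Leray spectral sequence gives (a).

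\smallskip
(b) \emph{Let \(A\) be a vector bundle generated by \(W\) on a smooth variety \(Y\), and let \(Z(A)\) be the zero locus of \(s\). Then}
\[
\Psi^j(A^\vee)=H_{2\dim Y-j}\bigl(Z(A)\bigr),\qquad
\Psi^j(A^\vee\setminus Y)=H_{2\dim Y+1-j}\bigl(Y,Z(A)\bigr).
\]
\emph{For a quotient bundle \(A\to A'\), restriction to \(A'^\vee\) corresponds to the inclusion \(Z(A)\subset Z(A')\).}

Indeed, a closed half-space has no compactly supported cohomology. Pushing forward to \(Y\) therefore gives the sheaf \(\ZZ_{Z(A)}\) in degree \(2\operatorname{rk}A\), and the first formula is Poincar\'e duality. The restriction map is induced by a morphism of such shifted sheaves, and so is a locally constant multiple of the Gysin morphism. The multiple can be computed on the local model \(Y=\CC^l\), \(A=\OO^{\oplus l}\), \(A'=0\), with the tautological section. There it is \(\pm1\): the complement of the zero section contributes nothing, since the set in question fibres in closed half-spaces over the nonzero covectors. Taking \(A'=0\) in general gives the second formula, compatibly with the homology sequence of the pair.

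\smallskip
Put \(\cC_X=\ev^{-1}(X)\). By Lemma~\ref{lem:PL}, \(H_i(P,X)=0\) for \(i\le2k+1\). Since \(\ev\) is a fibre bundle with connected fibres, the same holds for \((\cC,\cC_X)\), and \(H_{2k+2}(\cC,\cC_X)\simeq H_{2k+2}(P,X)\). Applying (b) to \(\ev^*\cL\) and using \eqref{eq:marked}, we get
\begin{equation}\label{eq:sigma1}
\Psi^j(\Sigma_1)=0\quad(j\ge2n),\qquad \Psi^{2n-1}(\Sigma_1)=H_{2k+2}(P,X).
\end{equation}

We claim that
\begin{equation}\label{eq:vanishing}
\Psi^j(\{\rho_1\ge2\})=0\qquad\text{for }j>2n-2.
\end{equation}
Let \(\Sigma\) be a stratum as in Lemma~\ref{lem:strata}. By Lemma~\ref{lem:critical}, the fibres of \(\phi|_\Sigma\) have dimension at most \(n-r\). Hence (a) gives \(\Psi^j(\Sigma)=0\) for \(j>(e+r)+(n-r)=2n-2\).

It remains to treat \(\Omega\). Let \(A=\bigoplus_i\Sym^{d_i}\cU^\vee\) on \(\Gr(3,V)\). As \(X\) contains no plane, (b) gives \(\Psi^*(A^\vee)=0\). Each stratum \(\Sigma\subset E^\vee\) is a \(\PP^{5-\rho_2}\)-bundle over the corresponding level set \(\Xi\subset A^\vee\), so \(\Psi^j(\Xi)\) is a direct summand of \(\Psi^{j+2(5-\rho_2)}(\Sigma)\). Likewise, \(\Omega\) is a \(\PP^l\)-bundle over an open set \(\Xi_0\subset A^\vee\), where \(l=1\) for \(X_6\) and \(l=2\) for \(X_8\).

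Let \(\Xi\) be a level set outside \(\Xi_0\). If \(\rho_1\ge2\), then \(5-\rho_2\ge l+1\) and \(\Psi^*(\Sigma)\) vanishes above degree \(2n-2\). If \(\rho_1\le1\), then \(5-\rho_2\ge l+2\) and \(\Psi^*(\Sigma)\) vanishes above degree \(2n\). In both cases \(\Psi^j(\Xi)=0\) for \(j>2n-2l-4\). Therefore \(\Psi^j(\Xi_0)=\Psi^{j-1}(A^\vee\setminus\Xi_0)\) vanishes for \(j>2n-2l-3\), and \(\Psi^j(\Omega)=0\) for \(j>2n-3\). This proves \eqref{eq:vanishing}.

It follows that \(\Psi^j(E^\vee\setminus G)\to\Psi^j(\Sigma_1)\) is an isomorphism for \(j\ge2n-1\). By (b) and \eqref{eq:sigma1}, we have \(H_0(G,F)=H_1(G,F)=0\), so \(F\) is nonempty and connected. The map \eqref{eq:marked} factors through \(p^*E^\vee\), so (b) shows that it induces the cylinder maps. We obtain a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&H_2(G)/\operatorname{im}H_2(F)&\to&H_2(G,F)&\to&H_1(F)&\to&0\\[2pt]
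&&\big\downarrow{\scriptstyle\eta}&&\big\downarrow{\scriptstyle\simeq}&&\big\downarrow\\[2pt]
0&\to&\ZZ/d&\to&H_{2k+2}(P,X)&\to&H_{2k+1}(X)&\to&0.
\end{array}
\]
The left arrow is injective by the diagram, and surjective because \(\eta\) is primitive. Hence all three vertical arrows are isomorphisms.
\end{proof}

Write \(\Lambda=H_1(F)\). By Proposition~\ref{prop:cylinder}, the intersection form of \(X\) gives a unimodular alternating form \(\omega\in\bigwedge^2\Lambda^\vee\). Let \(\theta\in H^2(F)\) be its image under cup product, and put \(D=\frac1d\,\eta|_F\).

\begin{lem}\label{lem:theta}
The image of \(\theta\colon H_2(F)\to\ZZ\) is \(m\ZZ\), with \(m\) as in Theorem~\ref{thm:main}. Moreover, one of \(\pm\theta\) is the class of a big divisor.
\end{lem}
\begin{proof}
We compute the self-intersection of the universal family \(\cC_F\subset F\times X\) in two ways. Its rational K\"unneth decomposition is
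\[
[\cC_F]=1\otimes[C]+\gamma+D\otimes H^k+\cdots,
\]
where \(\gamma\in H^1(F)\otimes H^{2k+1}(X)\) induces the cylinder map and the omitted term involves \(H^4(F)\). Expanding \(\gamma\) in a symplectic basis shows that \(\gamma^2\) pushes forward to \(\pm2\theta\) on \(F\). If \(N\) is the normal bundle of \(\cC_F\), the self-intersection formula gives
\begin{equation}\label{eq:theta}
\pm\theta=\tfrac12\,p_*c_{k+1}(N)-(\deg C)\,D .
\end{equation}
In \(K\)-theory \(N=\cQ(H)+N'-\cL\), where \(N'=0\) for \(Y_3\) and \(Z_3\), \(N'=\OO(2H)\) for \(Y_2\), and \(N'=\OO(2H+\zeta)\) for conics. We discard the terms of \(c_{k+1}(N)\) that involve \(H^4(F)\), since they push forward to zero. Using \(p_*H^k=\deg C\) and \eqref{eq:eta}, we find:
\[
\begin{array}{c|c|c|c}
X&c_{k+1}(N)&p_*c_{k+1}(N)&\pm\theta\\ \hline
Y_2&5H^2-hH&8D&3D\\
Y_3&3H^2-hH&6D&2D\\
X_4&5H^2-(h+2\zeta)H&6h+4D&3h\\
X_6&3H^2-(h+2\zeta)H&6h-6D&3h-5D\\
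X_8&2H^2-(h+2\zeta)H&6h-16D&3h-10D\\
Z_3&-5H^3+3hH^2&-6D&-4D
\end{array}
\]
By Proposition~\ref{prop:cylinder}, the map \(D\colon H_2(F)\to\ZZ\) is surjective for lines and planes, and \((h,D)\colon H_2(F)\to\ZZ^2\) is surjective for conics. This gives the values of \(m\).

The map from \(F\) to the Grassmannian is finite; for conics this is because \(X\) contains no plane. So \(h\) is ample on \(F\), which gives bigness except for \(X_6\) and \(X_8\). In these two cases the last column equals \(\frac43h-\frac56\zeta\) and \(\frac12h-\frac54\zeta\). A quadratic equation of \(X\) restricts, on the plane of any \(C\in F\), to a multiple of the equation of \(C\). It thus defines a section of \(\OO_F(-\zeta)\), which is nonzero for general \(s\) because it is nonzero on \(\cF\). Hence \(-\zeta\) is effective and both classes are big.
\end{proof}

\begin{lem}\label{lem:pencil}
If \(s\) is very general, then \(F\) has no surjective morphism to a smooth curve of positive genus.
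\end{lem}
\begin{proof}
A Hodge substructure of \(H^1(F,\QQ)\) is invariant under a subgroup of finite index in the monodromy group \cite[Proposition~7.5]{Deligne}. It is then invariant under a nonzero power of each transvection, and hence under the transvection itself. By Lemma~\ref{lem:PL} and Proposition~\ref{prop:cylinder}, the Hodge structure \(H^1(F,\QQ)\) is therefore irreducible. If \(F\) mapped onto a curve of positive genus, all of \(H^1(F,\QQ)\) would come from that curve, and \(\theta\) would be a multiple of the class of a fibre. This contradicts Lemma~\ref{lem:theta}.
\end{proof}

\section{Monodromy and the commutator subgroup}\label{sec:commutators}

Let \(B^\circ\subset B\setminus\Delta\) be the open set of regular values of \(f\), and put \(\cF^\circ=f^{-1}(B^\circ)\). The families of surfaces \(F_s\) and of varieties \(X_s\) are fibre bundles over \(B^\circ\). The topological statements of Section~\ref{sec:cylinder} therefore hold for every \(s\in B^\circ\). Fix such an \(s\), and write \(F=F_s\), \(\pi=\pi_1(F)\) and \(\pi'=[\pi,\pi]\).

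We use the following theorem of Napier--Ramachandran \cite[Theorem~4.3]{NR} (see also \cite{Delzant}). If the fundamental group of a compact K\"ahler manifold has a surjection to \(\ZZ\) whose kernel is not finitely generated, then the manifold maps holomorphically onto a curve of positive genus. The next lemma combines it with a standard argument going back to Stallings.

\begin{lem}\label{lem:hypersurface}
Let \(M\subset F\) be a closed connected oriented real hypersurface whose class in \(H_3(F,\QQ)\) is nonzero. Then the image of \(\pi_1(M)\to\pi\) contains \(\pi'\).
\end{lem}
\begin{proof}
The hypersurface \(M\) does not separate \(F\), so intersection with \(M\) is a surjection \(\chi\colon\pi\to\ZZ\). Since \(F\) is diffeomorphic to a very general fibre, Lemma~\ref{lem:pencil} shows that \(\ker\chi\) is finitely generated.

Let \(A\subset\pi\) be the image of \(\pi_1(F\setminus M)\), and let \(A_\pm\subset A\) be the images of the fundamental groups of the two sides of \(M\). By van Kampen's theorem, \(\pi\) is the HNN extension of \(A\) by an element \(g\) with \(gA_-g^{-1}=A_+\). Thus \(\ker\chi\) is the amalgamated product of the doubly infinite chain of groups \(A_i=g^iAg^{-i}\). If \(A_-\ne A\), the normal form theorem shows that the subgroups \(\langle A_i\mid i\le j\rangle\) increase strictly with \(j\). Their union is \(\ker\chi\), contradicting finite generation. So \(A_-=A\), and symmetrically \(A_+=A\). Hence \(A_\pm=\ker\chi\supset\pi'\).
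\end{proof}

As \(x\) varies in \(\cF^\circ\), the groups \(\pi_1(F_{f(x)},x)\) form a local system. This gives an action of \(\Pi=\pi_1(\cF^\circ)\) on \(\pi\), in which the loops contained in \(F\) act by conjugation.

\begin{prop}\label{prop:central}
The group \(\Pi\) acts trivially on \(\pi'\). In particular, \(\pi'\) is central in \(\pi\).
\end{prop}
\begin{proof}
Since \(\cF\) is smooth and simply connected, \(\Pi\) is normally generated by meridians of the prime divisors \(\cD\subset\cF\setminus\cF^\circ\). It suffices to show that one meridian of each \(\cD\) acts trivially on the commutator subgroup.

By Lemma~\ref{lem:critical}, \(f\) is smooth at the general point of \(\cD\), so \(f(\cD)\) is a prime divisor. Take a small transverse disc \(T\) at a general point of \(f(\cD)\), with central fibre \(F_0\) and nearby fibre \(F_t\). The family is differentiably trivial over \(T\) away from a small neighbourhood of the critical set. Let \(R\subset F_t\) be the part of \(F_t\) inside this neighbourhood. By Lemma~\ref{lem:degenerations}, \(R\) is a disjoint union of pieces of two kinds:
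\begin{itemize}
\item Milnor fibres of isolated complete intersection surface singularities, which are bouquets of two-spheres up to homotopy and have connected boundary \cite{Hamm};
\item annulus bundles \(R_i\) over the connected components \(\Gamma_i\) of \(\Gamma\), which occur only if \(f(\cD)=\Delta\).
\end{itemize}
The connected components of \(F_t\setminus R\) correspond to the irreducible components of \(F_0\). Suppose that \(F'\) corresponds to a component contained in \(\cD\). Transporting a point of \(F'\) around the origin of \(T\) gives a meridian of \(\cD\), and this meridian fixes the image of \(\pi_1(F')\to\pi_1(F_t)\) pointwise. We will find such an \(F'\) for which this image contains the commutator subgroup.

If \(f(\cD)\ne\Delta\), then \(F'=F_t\setminus R\) is connected, and \(\pi_1(F')\to\pi_1(F_t)\) is surjective by van Kampen's theorem.

Suppose that \(f(\cD)=\Delta\). By Lemma~\ref{lem:PL} and Proposition~\ref{prop:cylinder}, the monodromy acts nontrivially on \(H^1(F_t,\QQ)\). It is the identity outside \(R\), so the restriction \(H^1(F_t,\QQ)\to H^1(F_t\setminus R,\QQ)\) is not injective. By duality, \(H_3(R,\QQ)\to H_3(F_t,\QQ)\) is nonzero. The Milnor fibres do not contribute, so some \(R_i\) does. Now \(R_i\) is an interval bundle over a closed connected three-manifold, so \(H_3(R_i,\QQ)\) is spanned by any boundary component. Thus each boundary component of \(R_i\) has nonzero class in \(H_3(F_t,\QQ)\). By Lemma~\ref{lem:hypersurface}, we may take for \(F'\) any component adjacent to \(R_i\), provided it corresponds to a component of \(\cD\cap F_0\).

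It remains to check that \(\Gamma_i\subset\cD\). The fibre \(F_0\) is connected, and it is locally irreducible away from the nonempty curve \(\Gamma\). Hence every irreducible component of \(F_0\) contains a component of \(\Gamma\). Since \(\cD\cap F_0\) is a union of irreducible components, the general fibre of \(\cD\cap S\to\Delta\) has dimension one. Thus \(\dim(\cD\cap S)=\dim B\). As \(S\) is irreducible of dimension at most \(\dim B\), we get \(S\subset\cD\), and so \(\Gamma_i\subset\cD\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first the six families of Table~\ref{tab:families}. By Propositions~\ref{prop:cylinder} and~\ref{prop:central}, there is a central extension
\[
1\longrightarrow\pi'\longrightarrow\pi\longrightarrow\Lambda\longrightarrow1,\qquad\Lambda\simeq\ZZ^{2q}.
\]
We write \(\pi'\) additively. The commutator defines a surjection \(b\colon\bigwedge^2\Lambda\to\pi'\). It is invariant under the monodromy group of \(X\), because \(\Pi\) surjects onto \(\pi_1(B\setminus\Delta)\) and acts trivially on \(\pi'\).

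Let \(\delta\in\Lambda\) be a vanishing cycle. Invariance under the transvection \(x\mapsto x\pm\omega(x,\delta)\delta\) says that
\[
\omega(x,\delta)\,b(y,\delta)=\omega(y,\delta)\,b(x,\delta)\qquad(x,y\in\Lambda).
\]
Since \(\delta\) is primitive, we can choose \(x\) with \(\omega(x,\delta)=1\). Then \(b(y,\delta)=\omega(y,\delta)z_\delta\) for a unique \(z_\delta\in\pi'\). The vanishing cycles form one orbit up to sign, so \(z=z_\delta\) is independent of \(\delta\). They also generate \(\Lambda\), so
\[
b(x,y)=\omega(x,y)\,z\qquad(x,y\in\Lambda).
\]

We find the order of \(z\) as in \cite{Beauville}. The five-term homology sequence of the extension, together with the surjection \(H_2(F)\to H_2(\pi)\), gives an exact sequence
\[
H_2(F)\longrightarrow{\textstyle\bigwedge^2}\Lambda\xrightarrow{\ b\ }\pi'\longrightarrow0 .
\]
The composite of the first map with the surjection \(\omega\colon\bigwedge^2\Lambda\to\ZZ\) is evaluation of \(\theta\). By Lemma~\ref{lem:theta}, \(z\) has order \(m\). Lifting a symplectic basis of \(\Lambda\) now defines a homomorphism \(\Heis(q,m)\to\pi\). It is bijective on the central subgroups generated by \(z\) and on the quotients by them, so it is an isomorphism.

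Finally, let \(X\) be a general \(X_{10}\). Its Fano surface has irregularity \(10\), and it is birational to an \'etale double cover of the singular surface of a general EPW sextic \cite{Logachev,IM11,DK}. The latter surface is smooth, and by \cite{Ferretti} it is deformation equivalent to the surface \(\mathrm{Bit}\) of bitangents to a general quartic surface. Hence \(\pi_1(F(X))\) is isomorphic to a subgroup \(K\subset\pi_1(\mathrm{Bit})\) of index two with \(H_1(K,\QQ)\ne0\).

The surface \(F(Y_2)\) is also an \'etale double cover of \(\mathrm{Bit}\) \cite{Welters}, with group \(\pi\simeq\Heis(10,3)\). Its deck involution acts by \(-1\) on \(\Lambda\simeq H_3(Y_2)\), because \(H_3(\PP^3,\QQ)=0\). Suppose that \(K\ne\pi\). Since \(\pi'\) is finite, we have \(H_1(K\cap\pi,\QQ)=\Lambda\otimes\QQ\), and any element of \(K\setminus\pi\) acts on this space by \(-1\). This gives \(H_1(K,\QQ)=0\), a contradiction. Therefore \(K=\pi\).
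\end{proof}

The theorem also describes three surfaces that are \'etale quotients of Fano surfaces. A plane is \emph{osculating} to a cubic fourfold if it cuts out a triple line.

\begin{cor}\label{cor:quotients}
\leavevmode
\begin{enumerate}
\item The surface of bitangents to a general quartic surface and the singular surface of a general EPW sextic have fundamental group \(\Heis(10,3)\rtimes\ZZ/2\), where \(\ZZ/2\) acts by \(-1\) on \(\ZZ^{20}\).
\item The surface of osculating planes of a general cubic fourfold has fundamental group \(\Heis(21,4)\rtimes\ZZ/3\), where \(\ZZ/3\) has no nonzero invariants on \(\ZZ^{42}\).
\end{enumerate}
\end{cor}
\begin{proof}
Let \(X\to\PP^{2k+1}\) be the cyclic cover of degree \(l=2\) branched along the quartic, or of degree \(l=3\) branched along the cubic. The surface \(F(X)\) is smooth, and it is an \'etale \(\ZZ/l\)-cover of the surface of bitangents \cite{Welters} or of osculating planes \cite[Theorem~1.4]{Mboro}. In particular, the equation of \(X\) lies in \(B^\circ\), so \(\pi_1(F(X))\simeq\Heis(q,m)\).

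The covering group has no nonzero invariants on \(\Lambda\), since \(H_{2k+1}(\PP^{2k+1},\QQ)=0\). Let \(g\) be an element of the fundamental group of the quotient that lifts a generator of \(\ZZ/l\). The image of \(g^l\) in \(\Lambda\) is invariant, so \(g^l\in\langle z\rangle\). As \(l\) and \(m\) are coprime, \(g^m\) has order \(l\) and splits the extension. The statement on EPW sextics follows from the deformation equivalence used above.
\end{proof}

\begin{rem}\label{rem:hyperelliptic}
Among Fano threefolds of Picard rank one, the general member has non-very-ample anticanonical bundle in exactly two families: the sextic double solid and the double Veronese cone. Theorem~\ref{thm:main} makes no claim about these. Our argument uses a compact surface \(F\) all of whose points are embedded lines, conics or planes. In these two families one must also allow maps from \(\PP^1\) with singular image, and Lemma~\ref{lem:degenerations} does not cover them.
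\end{rem}

\begin{thebibliography}{99}

\bibitem{Beauville} A.~Beauville, \emph{On the second lower quotient of the fundamental group}, in Algebraic and Complex Geometry, Springer Proc. Math. Stat. 71, Springer, 2014, 41--45.

\bibitem{BS} T.~Browning and W.~Sawin, \emph{A geometric version of the circle method}, Ann. of Math. 191 (2020), 893--948.

\bibitem{Clemens} C.~H. Clemens, \emph{Double solids}, Adv. Math. 47 (1983), 107--230.

\bibitem{CG} C.~H. Clemens and P.~A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.

\bibitem{Collino82} A.~Collino, \emph{The fundamental group of the Fano surface I, II}, in Algebraic Threefolds (Varenna, 1981), Lecture Notes in Math. 947, Springer, 1982, 209--218 and 219--220.

\bibitem{Collino86} A.~Collino, \emph{The Abel--Jacobi isomorphism for the cubic fivefold}, Pacific J. Math. 122 (1986), 43--55.

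\bibitem{Collino12} A.~Collino, \emph{Remarks on the topology of the Fano surface}, arXiv:1211.2621.

\bibitem{DK} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: intermediate Jacobians}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020), Art.~19.

\bibitem{DM} O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998), 549--574.

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. 15 (1972), 206--226.

\bibitem{Delzant} T.~Delzant, \emph{L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes}, Math. Ann. 348 (2010), 119--125.

\bibitem{Ferretti} A.~Ferretti, \emph{Special subvarieties of EPW sextics}, Math. Z. 272 (2012), 1137--1164.

\bibitem{Hamm} H.~Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. 191 (1971), 235--252.

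\bibitem{IM08} A.~Iliev and L.~Manivel, \emph{Cubic hypersurfaces and integrable systems}, Amer. J. Math. 130 (2008), 1445--1475.

\bibitem{IM11} A.~Iliev and L.~Manivel, \emph{Fano manifolds of degree ten and EPW sextics}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 393--426.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{KPS} A.~Kuznetsov, Yu.~Prokhorov and C.~Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. 13 (2018), 109--185.

\bibitem{Letizia} M.~Letizia, \emph{The Abel--Jacobi mapping for the quartic threefold}, Invent. Math. 75 (1984), 477--492.

\bibitem{Logachev} D.~Logachev, \emph{Fano threefolds of genus 6}, Asian J. Math. 16 (2012), 515--559.

\bibitem{Mboro} R.~Mboro, \emph{Remarks on the geometry of the variety of planes of a cubic fivefold}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C.~Voisin (2023), Art.~8.

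\bibitem{NR} T.~Napier and M.~Ramachandran, \emph{Hyperbolic K\"ahler manifolds and proper holomorphic mappings to Riemann surfaces}, Geom. Funct. Anal. 11 (2001), 382--406.

\bibitem{Sommese} A.~J. Sommese, \emph{Submanifolds of abelian varieties}, Math. Ann. 233 (1978), 229--256.

\bibitem{Voisin} C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge Stud. Adv. Math. 77, Cambridge University Press, 2003.

\bibitem{Welters} G.~E. Welters, \emph{Abel--Jacobi Isogenies for Certain Types of Fano Threefolds}, Math. Centre Tracts 141, Mathematisch Centrum, Amsterdam, 1981.

\end{thebibliography}

\end{document}
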